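\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The maximum rank problem for Donaldson's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the maximum rank problem of Guan and Phong for Donaldson's equation in all dimensions. On a closed Riemannian manifold, a bound $g+\nabla^2u\ge\lambda g$, $0\le\lambda<1$, always passes from the boundary data to the solution if and only if $g$ is flat. On flat tori we also prove a constant rank theorem, and show that such bounds are preserved by the geodesics of all Hessian operators, but not by the non-degenerate Monge--Amp\`ere equation when $n\ge3$.
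\end{abstract}

\maketitle

\section{Introduction}

Geodesics in spaces of potentials solve degenerate fully nonlinear elliptic equations. A basic question is whether they stay away from the boundary of the space, that is, whether the Hessian in the space variables keeps maximum rank. Let $(X,g)$ be a closed connected Riemannian manifold of dimension $n$. For a function $u$ on $X\times[0,1]$ put
\[W=g+\nabla^2u,\]
where $\nabla$ acts only in the variables of $X$. Two model equations are Donaldson's equation \cite{D10}
\begin{equation}\label{don}
u_{tt}\tr W-|\nabla u_t|^2=\e
\end{equation}
and, on a flat torus, the real Monge--Amp\`ere equation
\begin{equation}\label{ma}
u_{tt}\det W-(\operatorname{cof}W)^{ij}u_{ti}u_{tj}=\e .
\end{equation}
For $\e=0$, (\ref{don}) is the geodesic equation in the space of volume forms. A function $u$ with $\tr W>0$ is called admissible for (\ref{don}). Chen and He \cite{CH11} proved that for $\e>0$ and smooth admissible data at $t=0,1$ there is a unique smooth admissible solution. Uniform second derivative estimates as $\e\to0$ are in \cite{CH11,Chu19}. These estimates do not keep $W$ positive.

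Guan and Phong \cite{GP12} raised the maximum rank problem for (\ref{don}) and (\ref{ma}): does a bound $W\ge\lambda g$ at $t=0,1$ persist for all $t$? They answered it affirmatively on flat tori of dimension $n\le2$, and proved a constant rank property for (\ref{don}) when $n=3$. To our knowledge the higher dimensional cases have remained open. We settle the problem for Donaldson's equation on every closed manifold.

\begin{theorem}\label{main}
Let $n\ge2$ and $0\le\lambda<1$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $\e>0$, every smooth admissible solution of (\ref{don}) with $W\ge\lambda g$ at $t=0,1$ satisfies $W\ge\lambda g$ on $X\times[0,1]$.
\item[(b)] The metric $g$ is flat.
\end{enumerate}
If $g$ is flat and $\lambda>0$, the solutions in (a) satisfy $W>\lambda g$ for $0<t<1$.
\end{theorem}

The constant rank property also holds in all dimensions, and the null space itself is constant.

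\begin{theorem}\label{rank}
Let $u\in C^4$ solve (\ref{don}) with $\e>0$ in a connected open subset of $\R^n\times\R$. Suppose $W\ge\Lambda$ for a constant symmetric matrix $\Lambda$ with $\tr\Lambda>0$. Then $\ker(W-\Lambda)$ does not depend on the point.
\end{theorem}

Equations (\ref{don}) and (\ref{ma}) are the two ends of the family
\begin{equation}\label{geo}
u_{tt}P(W)-P^{ij}(W)u_{ti}u_{tj}=\e,\qquad P^{ij}=\frac{\partial P}{\partial W_{ij}},
\end{equation}
with $P=\sigma_k$, the $k$-th elementary symmetric function of the eigenvalues. This is the flat model of the Gursky--Streets equations \cite{GS18,HXZ21}. We can treat a larger class.

\begin{definition}\label{hess}
A Hessian polynomial of degree $k\ge1$ is a real linear combination $P$ of $k\times k$ minors of a symmetric $n\times n$ matrix such that $P$ is hyperbolic with respect to $I$, its G\r{a}rding cone $\Gamma$ contains all positive definite matrices, and $(P^{ij}(I))>0$.
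\end{definition}

Examples are $\sigma_k$ and, for even $n$, the complex Hessian operators. A function is admissible for (\ref{geo}) if $W\in\Gamma$. On a flat torus $\T^n$, smooth admissible data $u_0,u_1$ determine a smooth admissible solution $u^\e$ for each $\e>0$. As $\e\to0$ these converge to a $C^{1,1}$ function $u^0$, the geodesic from $u_0$ to $u_1$; see Proposition \ref{exist}. For a constant symmetric matrix $\Lambda$ we set
\[v^\e(x,t)=u^\e(x,t)+\tfrac12x^T(I-\Lambda)x,\qquad x\in\R^n,\]
so that $W\ge\Lambda$ means that $v^\e$ is convex in $x$.

\begin{theorem}\label{torus}
Let $P$ be a Hessian polynomial and $\Lambda\in\overline\Gamma$. Let $u_0,u_1$ be smooth admissible functions on $\T^n$ with $W\ge\Lambda$.
\begin{enumerate}
\item[(i)] The geodesic $u^0$ satisfies $W\ge\Lambda$ for every $t$. In particular $P(W)\ge P(\Lambda)$ almost everywhere.
\item[(ii)] If $\Lambda\in\Gamma$, then for all $\e>0$ and $x,y\in\R^n$,
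\begin{equation}\label{defect}
v^\e\Big(\frac{x+y}2,t\Big)\le\frac{v^\e(x,t)+v^\e(y,t)}2+\frac{\e\,t(1-t)}{2P(\Lambda)}.
\end{equation}
\item[(iii)] If $P=\sigma_1$, then $u^\e$ satisfies $W\ge\Lambda$ for every $\e>0$.
\end{enumerate}
\end{theorem}

For $k\ge2$ and $n\ge3$, an error of order $\e$ in (\ref{defect}) does occur. In particular the theorem of Guan and Phong for (\ref{ma}) does not extend beyond dimension two.

\begin{theorem}\label{counter}
Let $P=\sigma_k$, $\T^n=\R^n/\mathbb Z^n$ and $\Lambda=\lambda I$. Assume either
\[n\ge3,\quad 2\le k\le n,\quad -\tfrac{n-k}k<\lambda<1,\]
or $n\ge2$, $k=1$ and $1-n<\lambda<0$. There are smooth admissible data $u_0=u_1$ with $W\ge\lambda I$, points $x,y\in\R^n$ and $c>0$ such that, for all small $\e>0$,
\[v^\e\Big(\frac{x+y}2,\frac12\Big)\ge\frac{v^\e(x,\frac12)+v^\e(y,\frac12)}2+c\,\e .\]
Thus $u^\e$ does not satisfy $W\ge\lambda I$.
\end{theorem}

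\begin{remark}
The case $k=1$ shows that the assumption $\tr\Lambda\ge0$ in Theorem \ref{torus}(iii) cannot be dropped. For (\ref{ma}), Theorem \ref{counter} concerns the constant $\lambda$ of the boundary data. We do not address whether a smaller positive constant, independent of $\e$, would do.
\end{remark}

Two cases of Theorem \ref{torus}(i) were known. For $P=\det$ it is classical, since the Legendre transform linearizes the geodesic equation. For the complex determinant, Hu \cite{Hu22} proved that a condition of this kind is preserved by K\"ahler geodesics on complex affine manifolds. Without some such condition, solutions of the homogeneous complex Monge--Amp\`ere equation can lose rank \cite{RWN19}.

The positive results rest on one concavity property, Proposition \ref{key}, which appears after the spatial Hessian is inverted. Convexity in the inverse Hessian is the structure condition in the convex envelope method of Alvarez, Lasry and Lions \cite{ALL97}, which we follow in Section \ref{flat}, and in the constant rank theorem of Bian and Guan \cite{BG09}. Partial Legendre transforms were used for equations of this type in \cite{GP12b}. Related convexity properties were found recently for the $2$-Hessian eigenvalue problem \cite{LMQS26} and for the homogeneous $k$-Hessian equation \cite{H26}. We verify the concavity by showing that a transformed polynomial is hyperbolic. This is a matrix version of the fact that inverting variables preserves stability of multi-affine polynomials, see \cite{BBL09}.

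\section{A concavity property}\label{conc}

We recall G\r{a}rding's theory \cite{G59,HL13}. A real homogeneous polynomial $R$ of degree $d$ is hyperbolic with respect to $e$ if $R(e)>0$ and $s\mapsto R(Y+se)$ has only real roots for every real $Y$. Its cone $\Gamma_R$ is the component of $\{R>0\}$ containing $e$. We use the following facts.
\begin{enumerate}
\item[(G1)] $\Gamma_R$ is a convex cone and $R^{1/d}$ is concave on it.
\item[(G2)] $R(Y+iZ)\ne0$ for real $Y$ and $Z\in\pm\Gamma_R$.
\item[(G3)] If $Y\in\Gamma_R$ and $Z\in\overline{\Gamma_R}$, then $Y+Z\in\Gamma_R$ and $DR(Y)[Z]\ge0$. Whether this inequality is strict does not depend on $Y$.
\end{enumerate}

Let $P$ be a Hessian polynomial. For a symmetric $(n+1)\times(n+1)$ matrix we write
\[H=\begin{pmatrix}W&b\\ b^T&B\end{pmatrix},\qquad G(H)=BP(W)-P^{ij}(W)b_ib_j .\]
Equation (\ref{geo}) reads $G(H[u])=\e$, where $H[u]$ has $b=\nabla u_t$ and $B=u_{tt}$. Minors are affine along lines of rank one, so
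\begin{equation}\label{schur}
G(H)=B\,P(S),\qquad S=W-bb^T/B,
\end{equation}
when $B\ne0$. If $H$ is complex symmetric, then
\begin{equation}\label{imag}
\im H>0\quad\Longrightarrow\quad \im B>0,\quad \im S>0,\quad \im S^{-1}<0 .
\end{equation}
Indeed, for $\xi\in\mathbb C^n$ and $\zeta=(\xi,-b^T\xi/B)$ we have $\xi^*S\xi=\zeta^*H\zeta$. Hence $\im S>0$, so $S$ is invertible, and $\im S^{-1}=-S^{-1}(\im S)(S^{-1})^*$.

The next lemma is known for $\sigma_k$, see \cite{HXZ21}.

\begin{lemma}\label{Ghyp}
$G$ is hyperbolic with respect to the identity, with cone
\[\mathcal C=\{H:\ W\in\Gamma,\ G(H)>0\}.\]
This cone contains the positive definite matrices, and $DG>0$ on $\mathcal C$.
\end{lemma}

\begin{proof}
By (\ref{schur}), (\ref{imag}) and (G2), $G(H)\ne0$ if $\im H>0$. This gives hyperbolicity. The set $\mathcal C$ is a strict epigraph over $\Gamma\times\R^n$, so it is open and connected. It contains the identity, and $G\le0$ on its boundary because $(P^{ij})\ge0$ on $\overline\Gamma$. Thus $\mathcal C$ is the cone of $G$. It contains the positive definite matrices by (\ref{schur}). At the identity $DG=(P^{ij}(I))\oplus P(I)>0$, and (G3) gives the last assertion.
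\end{proof}

Fix $\Lambda\in\Gamma$. For $M>0$, $\beta\in\R^n$ and $\e\ge0$, put $A=M^{-1}$, $b=A\beta$ and
\begin{equation}\label{Phi}
\Phi_\e(M,\beta)=\frac{\e+P^{ij}(\Lambda+A)b_ib_j}{P(\Lambda+A)}-b^TA^{-1}b .
\end{equation}
If $W=\Lambda+A$ and $\tau=B-b^TA^{-1}b$, then
\begin{equation}\label{tau}
\tau-\Phi_\e(M,\beta)=\frac{G(H)-\e}{P(W)} .
\end{equation}

\begin{proposition}\label{key}
The function $\Phi_0$ is jointly concave in $(M,\beta)$. If $P=\sigma_1$, so is $\Phi_\e$ for every $\e>0$.
\end{proposition}

\begin{proof}
Set
\[q(M,z)=\det M\cdot P(\Lambda+zM^{-1}).\]
The coefficient of $z^j$ in $P(\Lambda+zA)$ is a linear combination of $j\times j$ minors of $A$. By Jacobi's formula for the minors of the inverse, $q$ is a homogeneous polynomial of degree $n$ in $(M,z)$, and for fixed $z$ it is a linear combination of minors of $M$. Differentiating at $z=1$ in the direction $\beta\beta^T$ gives
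\begin{equation}\label{dlog}
\frac{D_Mq(M,1)[\beta\beta^T]}{q(M,1)}=\beta^TA\beta-\frac{P^{ij}(\Lambda+A)b_ib_j}{P(\Lambda+A)}=-\Phi_0(M,\beta).
\end{equation}
Now consider
\[N=\begin{pmatrix}M&\beta\\ \beta^T&s\end{pmatrix},\qquad Q(N,z)=s\,q(M,z)-D_Mq(M,z)[\beta\beta^T].\]
This is a homogeneous polynomial of degree $n+1$ in $(N,z)$. As in (\ref{schur}),
\[Q(N,z)=s\,q(S,z)=s\det S\cdot P(\Lambda+zS^{-1}),\qquad S=M-\beta\beta^T/s .\]

Let $\im N>0$ and let $z$ be real. By (\ref{imag}), $s\det S\ne0$ and $\im S^{-1}<0$. If $z\ne0$, then $P(\Lambda+zS^{-1})\ne0$ by (G2). If $z=0$, this factor is $P(\Lambda)>0$. Hence $Q$ is hyperbolic with respect to $(I_{n+1},0)$.

For $M>0$ and $z\ge0$ we have $q(M,z)>0$. So
\[E=\{(N,z):\ M>0,\ z\ge0,\ Q(N,z)>0\}\]
is a strict epigraph over a convex set, and is connected. It contains $(I_{n+1},0)$. Therefore $E=\Gamma_Q\cap\{M>0,\ z\ge0\}$, which is convex by (G1). By (\ref{dlog}), the slice $z=1$ of $E$ is $\{s>-\Phi_0(M,\beta)\}$. Thus $\Phi_0$ is concave.

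For $P=\sigma_1$ we have
\[\Phi_\e-\Phi_0=\frac{\e y}{1+y\tr\Lambda},\qquad y=\frac1{\tr M^{-1}}=\min_{\tr Y=1}\tr(YMY^T).\]
Here $y$ is concave in $M$, and the first expression is increasing and concave in $y>0$ because $\tr\Lambda>0$.
\end{proof}

\section{Proofs of Theorems \ref{rank} and \ref{torus}}\label{flat}

Since $\mathcal C$ is convex and $DG>0$ on it, the usual comparison principle holds. If $H[u],H[w]\in\mathcal C$ and $G(H[w])\ge G(H[u])$, then $w-u$ attains its maximum at $t=0$ or $t=1$. This applies to (\ref{geo}) on a torus and to (\ref{don}) on any $X$. We include the standard existence argument.

\begin{proposition}\label{exist}
For $\e>0$ and smooth admissible $u_0,u_1$ on $\T^n$, (\ref{geo}) has a unique smooth admissible solution $u^\e$ with these boundary values. Its $C^2$ norm is bounded independently of $\e\in(0,1]$. As $\e$ decreases to $0$, $u^\e$ converges uniformly to a $C^{1,1}$ function $u^0$.
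\end{proposition}

\begin{proof}
Let $u$ be a solution, $L=G^{ab}(H[u])\partial_a\partial_b$ and $\mathcal G=\sum_aG^{aa}$, where $a,b$ run over all $n+1$ variables. Put
\[\underline u=(1-t)u_0+tu_1-C_0t(1-t).\]
Choose $c>0$ small and then $C_0$ large, so that $H[\underline u]-cI$ lies in $\mathcal C$ and $G\ge\max\{\e,1\}$ there. By (G1), $L(\underline u-u)\ge c\,\mathcal G$. Comparison and $u_{tt}>0$ give $\underline u\le u\le(1-t)u_0+tu_1$, hence $|u_t|\le C$.

For a unit vector $e\in\R^n$ we have $Lu_e=0$ and $|L\underline u_e|\le C\mathcal G$. The maximum principle gives $|(u-\underline u)_e|\le C(u-\underline u)$. So $u_e$ is bounded, and so is $u_{te}$ at $t=0,1$. The equation then bounds $u_{tt}$ at $t=0,1$. For $\zeta\in\R^{n+1}$, (G1) gives $Lu_{\zeta\zeta}\ge0$, so $H[u]\le CI$. Since $DG(I)[H]>0$ on $\mathcal C$ and $DG(I)>0$, it follows that $|H[u]|\le C$.

For fixed $\e$, $H[u]$ thus stays in a compact subset of $\mathcal C$. The global estimates for concave uniformly elliptic equations \cite[Chapter 17]{GT} apply. The continuity method along the data $(su_0,su_1)$, starting from $\e t(t-1)/(2P(I))$, gives existence. Uniqueness and monotonicity in $\e$ follow from comparison.
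\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
We may assume $\Lambda\in\Gamma$. Otherwise, replace the data by $(1-s)u_0,(1-s)u_1$ and $\Lambda$ by $(1-s)\Lambda+sI\in\Gamma$. By comparison the solutions change by $O(s)$, uniformly in $\e$, and we let $s\to0$. Averaging $W\ge\Lambda$ over $\T^n$ gives $I\ge\Lambda$. Replacing $\Lambda$ by $\Lambda-sI$ and letting $s\to0$, we may also assume $I-\Lambda>0$.

Fix $\e>0$ and write $u=u^\e$, $v=v^\e$. Let $v^{**}(\cdot,t)$ be the convex envelope of $v(\cdot,t)$ on $\R^n$. Set $K_0=0$ if $P=\sigma_1$, and $K_0=\e/P(\Lambda)$ otherwise. We claim that
\begin{equation}\label{claim}
v-v^{**}\le\tfrac12K_0\,t(1-t).
\end{equation}
This gives (ii) and (iii), and (i) follows from (ii) as $\e\to0$.

The function $v-v^{**}$ is continuous, periodic in $x$, and zero at $t=0,1$. If (\ref{claim}) fails, then for some $K>K_0$ the function $v-v^{**}-\frac K2t(1-t)$ has a positive maximum at a point $(x,t)$ with $0<t<1$. Since $v(\cdot,t)$ grows quadratically, there are finitely many points $x_i$ and weights $\theta_i>0$ such that
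\[\sum\theta_i=1,\qquad x=\sum\theta_ix_i,\qquad v^{**}(x,t)=\sum\theta_iv(x_i,t).\]
A supporting affine function of $v^{**}(\cdot,t)$ at $x$ touches $v(\cdot,t)$ from below at every $x_i$. Hence $D_x^2v(x_i,t)\ge0$. Moreover,
\[(y_i,t')\longmapsto v\Big(\sum\theta_iy_i,t'\Big)-\sum\theta_iv(y_i,t')-\tfrac K2t'(1-t')\]
has a maximum at $(x_i,t)$. Writing $Y[\zeta]=\zeta^TY\zeta$, we obtain for all $\xi_i\in\R^n$ and $s\in\R$
\begin{equation}\label{second}
D^2v(x,t)\Big[\Big(\sum\theta_i\xi_i,s\Big)\Big]+Ks^2\le\sum\theta_i\,D^2v(x_i,t)[(\xi_i,s)].
\end{equation}

Let $W_i,b_i,B_i$ be the blocks of $H[u](x_i,t)$. For $\delta>0$ put
\[A_i=W_i-\Lambda+\delta I>0,\quad M_i=A_i^{-1},\quad \beta_i=M_ib_i,\quad \tau_i=B_i-b_i^TM_ib_i .\]
Then
\[D^2v(x_i,t)[(\xi_i,s)]\le A_i[\xi_i+s\beta_i]+\tau_is^2 .\]
Let $\bar M,\bar\beta,\bar\tau$ be the averages of $M_i,\beta_i,\tau_i$ with the weights $\theta_i$, and let $\hat A=\bar M^{-1}$. Given $(\xi,s)$, choose
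\[\xi_i=M_i\hat A(\xi+s\bar\beta)-s\beta_i .\]
Then $\sum\theta_i\xi_i=\xi$, and (\ref{second}) becomes
\[D^2v(x,t)[(\xi,s)]\le\hat A[\xi+s\bar\beta]+(\bar\tau-K)s^2 .\]
Equivalently,
\[H[u](x,t)\le\hat H:=\begin{pmatrix}\Lambda+\hat A&\hat A\bar\beta\\ (\hat A\bar\beta)^T&\bar\tau-K+\hat A[\bar\beta]\end{pmatrix}.\]
By Lemma \ref{Ghyp} and (G3), $G(\hat H)\ge\e$. So (\ref{tau}) gives
\[\bar\tau-K\ge\Phi_\e(\bar M,\bar\beta).\]
On the other hand, apply (\ref{tau}) to the matrix with blocks $W_i+\delta I,b_i,B_i$. The equation at $(x_i,t)$ gives $\tau_i=\Phi_\e(M_i,\beta_i)+o(1)$ as $\delta\to0$. Therefore
\[K\le\sum\theta_i\Phi_\e(M_i,\beta_i)-\Phi_\e(\bar M,\bar\beta)+o(1)\le K_0+o(1).\]
The last step uses Proposition \ref{key} and $0\le\Phi_\e-\Phi_0\le\e/P(\Lambda)$. This contradicts $K>K_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Choose $\delta>0$ with $\tr(\Lambda-\delta I)>0$, and define $\Phi_\e$ using $P=\sigma_1$ and $\Lambda-\delta I$. Put
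\[v=u+\tfrac12x^T(I-\Lambda+\delta I)x,\qquad A=D_x^2v=W-\Lambda+\delta I\ge\delta I .\]
Near any point, $(p,t)=(D_xv,t)$ are coordinates. The partial Legendre transform $w(p,t)=p\cdot x-v$ is $C^4$ and satisfies
\begin{equation}\label{leg}
D_p^2w=A^{-1},\qquad D_pw_t=-A^{-1}b,\qquad w_{tt}=-(B-b^TA^{-1}b).
\end{equation}
By (\ref{tau}),
\[\mathcal F(D^2w):=w_{tt}+\Phi_\e(D_p^2w,-D_pw_t)=\frac{\e-G(H)}{\tr W}=0 .\]
By Proposition \ref{key}, $\mathcal F$ is concave. It is also elliptic at $w$. Indeed, by (\ref{leg}), a variation $Z$ of $D^2w$ corresponds to the variation $-J^TZJ$ of $H$, where $J=\left(\begin{smallmatrix}A&b\\0&1\end{smallmatrix}\right)$. Thus $D\mathcal F=J\,DG\,J^T/\tr W>0$.

For a unit vector $\xi\in\R^n$, differentiating twice gives $\mathcal F^{ab}(w_{\xi\xi})_{ab}\ge0$. Also $w_{\xi\xi}=A^{-1}[\xi]\le1/\delta$, with equality exactly when $(W-\Lambda)\xi=0$. By the strong maximum principle the set where $(W-\Lambda)\xi=0$ is open. It is also closed, so it is empty or the whole domain.
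\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{counter}}\label{neg}

Both negative results come from an expansion in $\e$ with equal endpoints.

\begin{lemma}\label{expand}
Consider (\ref{geo}) on a flat torus, or (\ref{don}) on $X$ with $P=\sigma_1$. Let $u_0=u_1=\varphi$ be smooth and admissible, and set $h=1/P(g+\nabla^2\varphi)$. There is a smooth function $w_2$, independent of $\e$, such that
\[u^\e=\varphi-\tfrac\e2\,t(1-t)h+\e^2w_2+O(\e^3)\]
uniformly as $\e\to0$.
\end{lemma}

\begin{proof}
Let $w_1=-\frac12t(1-t)h$. Define $w_2$ by $w_2=0$ at $t=0,1$ and
\[P\,(w_2)_{tt}=P^{ij}\big((w_1)_{ti}(w_1)_{tj}-h\,(w_1)_{ij}\big),\]
with $P$ and $P^{ij}$ evaluated at $g+\nabla^2\varphi$. Then $\tilde u=\varphi+\e w_1+\e^2w_2$ satisfies $G(H[\tilde u])=\e+O(\e^3)$. Adding $\pm C\e^3t(1-t)$ to $\tilde u$ changes only the block $B$, by $\mp2C\e^3$. For $C$ large and $\e$ small this gives an admissible supersolution and subsolution, and comparison applies.
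\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\eta=(1-\lambda)/8$ and
\[h(r)=\frac1{\sigma_k(\lambda,\lambda+\eta/r,\dots,\lambda+\eta/r)} .\]
We first check that $h''(r)>0$ for small $r>0$. If $k\ge2$, the denominator is a polynomial in $1/r$ of degree $d=\min\{k,n-1\}\ge2$. Its leading coefficient is positive, since $\lambda>0$ when $k=n$. So $h$ is analytic at $0$ and $h=c_0r^d+O(r^{d+1})$ with $c_0>0$. If $k=1$, then $h=r/((n-1)\eta+n\lambda r)$, which is strictly convex near $0$ since $\lambda<0$. Fix $r_1<1/48$ with $h''>0$ on $[r_1,3r_1]$.

Choose a smooth function $\psi$ on $[0,\infty)$ whose derivative is nondecreasing, is a multiple of $r$ near $0$, and satisfies
\[\psi'\ge(1-\lambda)r,\qquad \psi'=\eta\ \text{ on }[r_1,\tfrac1{16}],\qquad \psi'=(1-\lambda)r\ \text{ for }r\ge\tfrac14 .\]
The function $\varphi=\psi(|x|)-\frac{1-\lambda}2|x|^2$ is constant outside $B_{1/4}$, so it defines a smooth function on $\R^n/\mathbb Z^n$. The eigenvalues of $I+D^2\varphi$ are $\lambda+\psi''\ge\lambda$ and, with multiplicity $n-1$, $\lambda+\psi'/r\ge1$. Hence $W\ge\lambda I$. Also $\varphi$ is admissible, because $\diag(\lambda,1,\dots,1)\in\Gamma$ when $\lambda>-(n-k)/k$.

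Take $u_0=u_1=\varphi$. For $r_1\le r\le3r_1$, Lemma \ref{expand} gives
\[v^\e(re_1,\tfrac12)=\psi(r)-\tfrac\e8h(r)+O(\e^2).\]
On this interval $\psi$ is affine and $h$ is strictly convex. The points $x=r_1e_1$ and $y=3r_1e_1$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $g$ is flat. By Bieberbach's theorem, $X$ is finitely covered by a flat torus. Lifting the solution and applying Theorem \ref{torus}(iii) with $\Lambda=\lambda I$ gives (a). Let $\lambda>0$ and suppose $(W-\lambda I)\xi=0$ at an interior point. By Theorem \ref{rank} this holds everywhere on the torus. Averaging gives $(1-\lambda)\xi=0$, so $\xi=0$.

Now assume (a). For a function $\varphi$ on $X$ write
\[T=(1-\lambda)g+\nabla^2\varphi,\qquad \rho=n+\Delta\varphi=n\lambda+\tr T .\]

\textbf{Step 1.} Suppose $T\ge0$ and $\rho>0$ on $X$, and $T(e_1,e_1)=0$ for a unit vector $e_1$ at $x_0$. We show that
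\begin{equation}\label{test}
\rho\,\nabla_1\nabla_1\rho\ge2(\nabla_1\rho)^2\qquad\text{at }x_0 .
\end{equation}
Let $\gamma$ be the geodesic with $\gamma'(0)=e_1$, and take $u_0=u_1=\varphi$. By (a),
\[f(s)=u^\e(\gamma(s),\tfrac12)+\tfrac{1-\lambda}2s^2\]
is convex. By Lemma \ref{expand}, with $h=1/\rho$,
\[0\le f(s)+f(-s)-2f(0)=-\tfrac\e8\,s^2\,\nabla_1\nabla_1h(x_0)+O(s^4+\e^2s^2+\e^3).\]
Take $s=\e^{3/4}$, divide by $\e^{5/2}$ and let $\e\to0$. We get $\nabla_1\nabla_1h(x_0)\le0$, which is (\ref{test}).

\textbf{Step 2.} Fix $x_0$ and an orthonormal basis $e_1,\dots,e_n$ at $x_0$, and let $c_1=(1-\lambda)/8$. We claim that there is $p_0>0$ with the following property. For all $a_2,\dots,a_n,\eta\in(0,c_1]$ and $|p|\le p_0$, there is a smooth $\varphi$ with $T\ge0$ and $\rho>0$ on $X$ such that, at $x_0$ and for all indices $i,j$,
\begin{equation}\label{jet}
\begin{gathered}
\nabla\varphi=pe_1,\qquad T=\diag(0,a_2,\dots,a_n),\qquad \nabla_jT_{1i}=0,\\
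\nabla_i\nabla_jT_{11}+\nabla_j\nabla_iT_{11}=2\eta\,\delta_{ij}.
\end{gathered}
\end{equation}

The symmetrized covariant derivatives of a function at $x_0$ can be prescribed freely. Their remaining components are determined by derivatives of lower order, through the Ricci identities. Since $\nabla\varphi$ is parallel to $e_1$ at $x_0$, the Ricci identity gives $\nabla_jT_{1i}=\nabla_iT_{1j}$ there. So the last two conditions in (\ref{jet}) just fix the symmetrized derivatives with indices $(1,i,j)$ and $(1,1,i,j)$. Hence there is a quartic polynomial $\varphi_0$ in normal coordinates that satisfies (\ref{jet}) and $\varphi_0(x_0)=0$. For $|p|\le1$ its coefficients are bounded independently of the parameters.

Let $d$ be the distance to $x_0$, and let $T_0$ be the tensor $T$ of $\varphi_0$. There are $C_1$ and $r_0\le1$, independent of the parameters, such that $C_1r_0\le c_1/4$ and, on $B_{r_0}(x_0)$,
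\[T_0\ge-C_1d\,g,\qquad \varphi_0\le|p|d-\tfrac72c_1d^2+C_1d^3,\qquad \nabla^2d\ge\frac{g-\nabla d\otimes\nabla d}{2d}.\]
Set $p_0=c_1r_0$. In a frame parallel along radial geodesics, (\ref{jet}) gives
\[(T_0)_{11}=\tfrac\eta2d^2+O(d^3),\qquad (T_0)_{1j}=O(d^2)\quad(j>1),\]
while the remaining block of $T_0$ is positive definite at $x_0$. So $T_0\ge0$ and $T_0\ne0$ on a ball $B_r(x_0)$, where $r<r_0$ depends on the parameters.

Choose a smooth function $\theta$ on $[0,\infty)$ that vanishes near $0$, with $0\le\theta''\le2c_1$ everywhere and $\theta''=2c_1$ on $[r/2,\infty)$. Then $\theta(d)\le c_1d^2$ and $\nabla^2\theta(d)\ge0$ on $B_{r_0}$. For $d\ge r$ we have $\theta'(d)\ge c_1d$, and so $\nabla^2\theta(d)\ge\frac{c_1}2g$. Thus the tensor $T_1$ of $\varphi_1=\varphi_0+\theta(d)$ is nonnegative and nowhere zero on $B_{r_0}$. Moreover $\varphi_1\le-\frac54c_1r_0^2$ on $\partial B_{r_0}$.

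Let $m$ be a smooth convex function that is constant on $(-\infty,-c_1r_0^2]$ and equals the identity on $[-c_1r_0^2/2,\infty)$. Then $\varphi=m(\varphi_1)$ extends by a constant to $X$, and it agrees with $\varphi_0$ near $x_0$. Since $0\le m'\le1$, its tensor satisfies
\[T\ge m'\,T_1+(1-m')(1-\lambda)g\]
on $B_{r_0}$. So $T\ge0$ and $\rho>0$ on $X$, which proves the claim.

\textbf{Step 3.} Let $K_{1j}=R_{1j1j}$ be the sectional curvatures at $x_0$, and $R_{ij}$ the Ricci tensor. We use the standard commutation formulas
\begin{align*}
\nabla_i\Delta\varphi&=\Delta\nabla_i\varphi-R_{il}\nabla_l\varphi,\\
\nabla_i\nabla_j\Delta\varphi&=\Delta\varphi_{ij}+2R_{ikjl}\varphi_{kl}-R_{il}\varphi_{jl}-R_{jl}\varphi_{il}\\
&\qquad-(\nabla_iR_{jl}+\nabla_jR_{il}-\nabla_lR_{ij})\nabla_l\varphi ,
\end{align*}
where $\varphi_{ij}=\nabla_i\nabla_j\varphi$. For the function of Step 2 they give, at $x_0$,
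\[\nabla_1\rho=-pR_{11},\qquad \nabla_1\nabla_1\rho=n\eta+2\sum_{j>1}K_{1j}a_j-p\,\nabla_1R_{11}.\]
Hence (\ref{test}) reads
\begin{equation}\label{final}
\Big(n\lambda+\sum_{j>1}a_j\Big)\Big(n\eta+2\sum_{j>1}K_{1j}a_j-p\,\nabla_1R_{11}\Big)\ge2p^2R_{11}^2 .
\end{equation}
Take $p=0$, keep $a_2$ fixed, and let $\eta$ and the other $a_j$ tend to zero. This gives $K_{12}\ge0$. Next add (\ref{final}) for $p=p_0$ and $p=-p_0$, and let $\eta$ and all $a_j$ tend to zero. This gives $R_{11}=0$. The point and the basis were arbitrary, so $g$ has nonnegative sectional curvature and zero Ricci curvature. Therefore $g$ is flat.
\end{proof}

\begin{remark}
For $2\le k\le n-1$, positivity of $W$ itself can be lost in (\ref{geo}). Take $\varphi$ from Theorem \ref{counter} with $\lambda=0$, and fix a small $\e>0$. The data $u_0=u_1=(1-s)\varphi$ satisfy $W\ge sI$. By comparison, their solution differs from $u^\e$ by $O(s)$. For small $s>0$ it therefore has points where $W$ has a negative eigenvalue. By Theorem \ref{torus}(i), the geodesic with the same endpoints has none.
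\end{remark}

\end{document}
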